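# Replica symmetry and its breaking in globally coupled logistic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of globally coupled logistic maps led Manrubia, Bastolla and Mikhailov to conclude that, for large systems, replica symmetry is recovered in fixed-field ensembles of initial conditions and broken in random-field ensembles. We study the thermodynamic limit analytically, with the limit of infinite time taken first. For an open dense set of nonlinearities and weak coupling, we prove both statements, determine the limiting overlap distribution and the Gaussian law of its finite-size corrections, and show that ultrametricity fails. We then prove that the first statement does not hold for all parameters. At a threshold of complete synchronization, independent uniformly distributed initial conditions reach macroscopically different states, with probabilities that do not vanish as $N\to\infty$. Such thresholds occur in every periodic window. Near $a=1$ they also occur for the standard ensemble on $(-1,1)$.

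## 1 Introduction

Globally coupled logistic maps (GCLM), introduced by Kaneko [1], are among the simplest systems whose identical elements can organize into many different collective states. They are defined by

$$x_i(t+1)=(1-\epsilon)f(x_i(t))+\frac{\epsilon}{N}\sum_{j=1}^N f(x_j(t)),\qquad f(x)=1-ax^2. \tag{1}$$

Strong coupling synchronizes all elements. At weaker coupling they split into clusters, and many partitions can be stable at the same parameters [1,2]. The resemblance to a spin glass was explored in [3,4]. Manrubia and Mikhailov [5] then treated orbits with independent initial conditions as replicas and measured their overlap $q$.

The limit $N\to\infty$ was examined numerically by Manrubia, Bastolla and Mikhailov [6]. In their *fixed-field ensembles*, the $x_i(0)$ are independent and uniform on $(-\xi,\xi)$, usually with $\xi=1$. In their *random-field ensemble*, $\xi$ is drawn uniformly from $(0,1)$ for each replica. They concluded that fixed-field replicas become identical up to corrections of order $N^{-1/2}$, whereas random-field replicas keep a broad, non-ultrametric overlap distribution.

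To our knowledge, neither conclusion has been proved. The difficulty is that attractors are defined by letting $t\to\infty$ before $N\to\infty$. Cheng's central limit theorem for mean-field coupled maps [7] concerns fixed times. Recent estimates that are uniform in time require strong noise [8] or uniformly expanding maps [9]. Sélley and Tanzi [10] study synchronized states directly in the infinite system. The bistable mean-field limit of Bardet, Keller and Zweimüller [11] arises from expanding maps whose finite systems have a unique absolutely continuous invariant measure. None of these results determines which attractor of (1) is reached.

Our main result is that the recovery of replica symmetry in fixed-field ensembles holds at weak coupling but is false as a general statement.

- For an open dense set of $a\in(3/4,2)$ and small $\epsilon$, independent of $N$, we find the limiting overlap for arbitrary initial densities (Theorem 1). This establishes both conclusions of [6] in that region (Theorems 1 and 5).
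- The $N^{-1/2}$ corrections obey an explicit limit law whenever $f$ has an attracting cycle, and also throughout two-band chaos (Theorem 2).
- In every periodic window there is an open set of $(a,\epsilon)$ on which a fixed-field ensemble of critical width fails to select a single macroscopic state (Theorem 3). For $a\le1$ close to $1$, the standard ensemble $\xi=1$ breaks replica symmetry at a critical coupling (Theorem 4).

Section 2 defines the overlap and introduces the two structures used in the proofs, bands and order preservation. Sections 3 and 4 treat the two kinds of ensemble. Section 5 discusses the results and their limits.

## 2 Description of asymptotic states

### 2.1 Replicas and overlaps

Let $3/4<a<2$, $0<\epsilon<1$ and $b=1-\epsilon$. Equation (1) says that at time $t$ every element is moved by the same map $g_{m_t}$, where

$$g_m(x)=1-a(bx^2+\epsilon m),\qquad m_t=\frac1N\sum_i x_i(t)^2. \tag{2}$$

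For $0\le m\le1$ these maps send $[-1,1]$ into $[1-a,1]$. Only $|x_i(0)|$ matters, so we take initial coordinates in $[0,1]$. If the sum in (2) is replaced by an integral, any initial distribution $\mu$ generates its own field sequence. A finite system is the case of an empirical distribution. Given any sequence $\mathbf m=(m_t)$ in $[0,1]$, we write $x_t$ for the orbit of a point $x_0$ driven by it.

Let $x^*=(\sqrt{1+4a}-1)/2a$ be the positive fixed point of $f$. It is repelling, with multiplier of modulus $\lambda=2ax^*>1$. As in [5,6], put $\sigma_i(t)=1$ if $x_i(t)>x^*$ and $\sigma_i(t)=-1$ otherwise. The overlap of two replicas is

$$q=\sup_{\tau,\pi}\ \limsup_{T\to\infty}\frac1{NT}\sum_{t<T}\sum_i\sigma_i^\alpha(t)\,\sigma^\beta_{\pi(i)}(t+\tau), \tag{3}$$

where $\tau$ is a time shift and $\pi$ a relabelling. We use the best relabelling. Reference [6] orders the clusters by size, which gives the same value for two-cluster states of period two. Replica symmetry is *recovered* if the law of $q$ tends to a point mass as $N\to\infty$. It is *broken* if this happens along no subsequence.

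### 2.2 Bands

Call $a$ *banded* if there are $K\ge2$ disjoint closed intervals $I_j$, $j\in\mathbb Z_K$, with $0\in\operatorname{int}I_0$ and $f(I_j)\subset\operatorname{int}I_{j+1}$. There are two basic examples.

**Attracting cycle.** The immediate basin of an attracting cycle contains $0$ [12], and bands can be chosen inside it. Such parameters are open and dense [13].

**Two bands.** Suppose $a-1<x^*$, that is, $a<a_{\rm m}\approx1.5437$. Take $I_0=[-w,w]$ with $w$ slightly below $x^*$, and let $I_1$ be a slight enlargement of $[f(w),1]$. The motion inside these bands may be chaotic.

Choose open intervals $V_j\supset f(I_{j-1})$ with $\overline V_j\subset\operatorname{int}I_j$ and $0\in V_0$, and let $V=\bigcup V_j$. For small $\epsilon$, every $g_m$ maps $I_{j-1}$ into $V_j$. Take smooth functions $0\le\chi_j\le1$, supported in $I_j$ and equal to $1$ on $V_j$, and put $\omega=1-\sum_j\chi_j$. Constants $C$ below do not depend on $\epsilon$, $N$, time or the field sequence.

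**Lemma 1.** *There is $\vartheta<1$ such that, for small $\epsilon$ and every field sequence,*

$$S_k(y):=\sum\left|\partial x_k/\partial x_0\right|^{-1}\le C\vartheta^k. \tag{4}$$

*The sum runs over all $x_0\in[-1,1]$ with $x_k=y$ and $x_0,\dots,x_{k-1}\notin V$.*

*Proof.* First let $\epsilon=0$, and work on an invariant interval slightly larger than $[-1,1]$. Let $V'$ be a slightly smaller version of $V$. By Singer's theorem every non-repelling cycle attracts $0$, and so lies in $V'$. The points that never enter $V'$ thus form a compact invariant set with no critical point and only repelling cycles. By Mañé's theorem such a set is uniformly expanding, and it has zero length [12, Ch. III].

Fix a small $\eta>0$. By bounded distortion, each term of $S_k(y)$ is at most $C$ times the length of the component of $f^{-k}[y-\eta,y+\eta]$ containing $x_0$. These components are disjoint and avoid $V'$ for $k$ steps. Hence $\sup S_k\to0$.

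Choose $k_0$ with $\sup S_{k_0}\le1/4$. The branches involved have nonzero derivative and the complement of $V$ is closed. By compactness, $\sup S_{k_0}\le1/2$ for all field sequences when $\epsilon$ is small. Submultiplicativity gives (4). ∎

Integrating (4), the points that avoid $V$ for $k$ steps have total length at most $C\vartheta^k$. In particular,

$$\int_{-1}^1\omega(x_k)\,dx_0\le C\vartheta^k. \tag{5}$$

Now give $x_0\in[0,1]$ the weight $\omega(x_{k-1})$, and let

$$\rho_k(y)=\sum_{x_k=y}\omega(x_{k-1})\,|\partial x_k/\partial x_0|^{-1}$$

be the resulting density of $x_k$. The weight vanishes near $x_0=0$, near $x_0=1$ and near the critical points of $x_k$, so $\rho_k$ is smooth on the whole line. Differentiating a term produces the factors $\omega'(x_{k-1})\,\partial x_{k-1}/\partial x_k$ and $\sum_{i<k}x_i^{-1}\partial x_i/\partial x_k$. Both are bounded, since $|\partial x_i/\partial x_k|\le C\vartheta^{k-i}$ by (4). Therefore

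$$|\rho_k'|\le C\vartheta^k. \tag{6}$$

### 2.3 Order-preserving regimes

For larger couplings we use comparison arguments of the kind developed for monotone dynamical systems [14]. A different order structure was used for coupled maps in [11].

A *profile* is a measurable function $X(s)$, $0\le s\le1$, with mean $\langle X\rangle$. It evolves by $F(X)=bf(X)+\epsilon\langle f(X)\rangle$. A finite system is a profile with $N$ equal steps. Inequalities between profiles are pointwise, and closeness refers to the uniform norm.

Call $a$ *monotone*, with period $n$, if the interval $J$ between $0$ and $f^n(0)$ has these properties:

- $f^n(J)\subset J$, and $0\notin f^j(J)$ for $0<j<n$;
- $f^n$ has a repelling fixed point in $J$, and all other points of $J$ converge to an attracting two-cycle of $f^n$.

This is the familiar situation after the period doubling of an $n$-cycle, up to and including the *superstable value* $a_0$ at which the doubled cycle passes through $0$. For $n=1$ it is the range $3/4<a\le1$. Every periodic window contains such a range.

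Put $h=|f^n(0)|$. The map $\varphi=|f^n|$ is decreasing on $[0,h]$, with fixed point $c$ and two-cycle $c_-<c<c_+$. At $a_0$ we have $c_-=0$ and $c_+=h$.

Let $X$ take values in $[0,h]$. Since $F$ forms convex combinations, $F^j(X)$ takes values in $f^j(J)$ for $j\ge1$, and so has one sign. By (2), each step then either preserves or reverses the order of profiles. Thus $|F^n|$ reverses order and $G=|F^{2n}|$ preserves it, *at every coupling*. Write

$$X\prec Y\quad\text{if}\quad\inf\left[b(Y^2-X^2)+\epsilon\langle Y^2-X^2\rangle\right]>0. \tag{7}$$

This relation is open, and it implies $\inf(GY-GX)>0$. It holds whenever $X\le Y$ and the two differ on a set of positive measure.

Let $\mathcal S$ be the set of profiles with $\sup G^tX<c$ for some $t$. Comparison with constant profiles shows that these converge uniformly to $c_-$, so they synchronize completely. Membership of $\mathcal S$ is an open condition on $X$ and on the parameters. If $Y\in\mathcal S$, and $X\le Y$ or $X\prec Y$, then $X\in\mathcal S$.

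Finally, consider a single stray element with value $v$ in a profile that equals $c_-$ almost everywhere. Let $\gamma(v)$ be its value after one application of $G$. The function $\gamma$ is increasing. We will use the *recapture condition*

$$\gamma(v)<v\quad\text{for }c\le v\le h. \tag{8}$$

**Lemma 2.** *Assume (8), and let $u<c$ and $0<\theta<1$. There is $\delta>0$ such that $X\in\mathcal S$ whenever $X\le u$ on a set of measure at least $\theta$ and $X>c$ on a set of measure at most $\delta$.*

*Proof.* Such an $X$ lies below a profile with values $u,c,h$ on sets of measure $\theta$, $1-\theta-\delta$, $\delta$. Follow these three values for $\delta=0$. By (7), the first two lie below $c$ after one application of $G$, and they then converge to $c_-$. The third therefore evolves by maps converging uniformly to $\gamma$. By (8), $\gamma^k(h)<c$ for some $k$. So at some finite time all three values are below $c$. By continuity this remains true for small $\delta>0$. ∎

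## 3 Fixed-field ensemble

### 3.1 Band weights

Let $a$ be banded and $\epsilon$ small. A point has *label* $j$ if $x_t\in I_{j+t}$ for all large $t$. Let $B_j$ be the set of such points. For an initial distribution $\mu$, driven by its own field, put $p_j(\mu)=\mu(B_j)$. That band states come in continuous families, with the member selected by the initial condition, has long been observed (see, for example, [15]). When the bands surround an attracting cycle, the driven maps contract them, so the $p_j$ are cluster sizes.

No band contains $x^*$, so $\sigma$ has a constant value $\bar\sigma_j$ on $I_j$. Define

$$D(j)=\frac1K\sum_k|\bar\sigma_k-\bar\sigma_{k+j}|.$$

Since $1\in I_1$ and $f(1)<x^*$, we have $D(1)>0$. For a vector $z$ with zero sum, let

$$\|z\|_D=\max\Big\{\sum_ju_jz_j:\ |u_j-u_{j'}|\le D(j-j')\Big\}.$$

By Kantorovich duality, $\|p-p'\|_D$ is the least cost of transporting $p$ to $p'$ at unit cost $D(j-j')$. Let $\tau p$ denote a cyclic shift of $p$, and define the pseudometric

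$$d(p,p')=\min_\tau\|p-\tau p'\|_D.$$

**Theorem 1.** *For each banded $a$ there is $\epsilon_0>0$ such that the following holds for $\epsilon<\epsilon_0$. If the empirical initial distributions of two replicas converge weakly to absolutely continuous distributions $\mu$ and $\mu'$, then their band weights converge to $p(\mu)$ and $p(\mu')$, and*

$$q\to1-d\big(p(\mu),p(\mu')\big). \tag{9}$$

*In particular, $q\to1$ almost surely in every fixed-field ensemble.*

*Proof.* The quantity $\chi_{j+t}(x_t)$ is nondecreasing in $t$, and

$$0\le\mathbf 1_{B_j}-\chi_{j+t}(x_t)\le\omega(x_t). \tag{10}$$

The fields $m_0,\dots,m_{t-1}$ are polynomials in the moments of the initial distribution. For fixed $t$, the integrals of $\chi_{j+t}(x_t)$ and $\omega(x_t)$ are therefore weakly continuous functions of that distribution. By (5) and absolute continuity, $\int\omega(x_t)\,d\mu\to0$ as $t\to\infty$. Hence $p$ is weakly continuous at $\mu$, and the fraction of unlabelled elements tends to zero.

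Two elements with labels $j,j'$ contribute $1-D(j-j'-\tau)$ to the time average in (3). Optimizing over relabellings is thus the transport problem above. If unlabelled elements are assigned label $0$, we obtain

$$\big|1-q-d(p^\alpha,p^\beta)\big|\le2(\text{sum of the two unlabelled fractions}). \tag{11}$$

This proves (9). ∎

The proof does not require the field sequence to be stable. The labels are decided early, whatever happens later inside the bands.

### 3.2 Distributions of overlaps

We now determine the finite-size corrections for $\xi=1$. Write $p$ for the limiting weights and $p^N$ for those of a sample.

**Theorem 2.** *Suppose that $f$ has an attracting cycle, or that $a<a_{\rm m}$, and use the corresponding bands of Section 2.2. For sufficiently small $\epsilon$, $\sqrt N(p^N-p)$ converges in law to a centred Gaussian vector $\zeta$ with covariance $p_j\delta_{jk}-p_jp_k+O(\epsilon)$. Moreover,*

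$$\sqrt N\,(1-q)\ \Rightarrow\ \min_{\tau:\ \|p-\tau p\|_D=0}\|\zeta-\tau\zeta'\|_D, \tag{12}$$

*where $\zeta'$ is an independent copy of $\zeta$. The limit is almost surely positive. With two bands it is the absolute value of a centred Gaussian variable whose variance tends to $8x^*(1-x^*)$ as $\epsilon\to0$.*

*Proof.* We separate sampling noise from the response to the field, as is usual for estimating equations [16, Sect. 3.3]. Both must be controlled for unbounded times.

*Step 1: escape is faster than growth.* We claim that, along driven orbits in the bands,

$$|\partial x_t/\partial x_k|\le C\Lambda^{t-k},\qquad\text{with }\Lambda\ge1,\quad\Lambda\vartheta<1. \tag{13}$$

Around an attracting cycle one can take $\Lambda=1$. This covers $a<5/4$.

Now let $5/4\le a<a_{\rm m}$. The part of $[1-a,1]$ outside $V$ is a small interval around $x^*$. So $\vartheta$ can be taken arbitrarily close to $1/\lambda$, by choosing $w$ close to $x^*$ and then $\epsilon$ small. For $|x|<x^*$, put $y=f(x)$ and $z=f(y)$. We have

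$$x^*-z=a^2(x^{*2}-x^2)(y+x^*),\qquad z+a-1=a^2x^2(1+y).$$

It follows that

$$[(f^2)'(x)]^2\,\frac{x^{*2}-x^2}{x^{*2}-z^2}=\frac{16y^2}{(y+x^*)(y+1)}\cdot\frac{z+a-1}{z+x^*}\le\frac8{1+x^*}\cdot\frac{x^*+a-1}{2x^*}=\frac{\lambda^2}{x^*}.$$

Here the first factor increases with $y\le1$, and the second increases with $z<x^*$ because $a-1<x^*$. Multiplying along an orbit gives $|(f^{2k})'|\le C(\lambda/\sqrt{x^*})^k$ on $I_0$.

Since $\lambda\ge\sqrt6-1$ and $x^*>1/2$, we have $\lambda\sqrt{x^*}>1$. Choose $\Lambda$ with $\lambda/\sqrt{x^*}<\Lambda^2<\lambda^2$. The resulting strict bound over one long block of iterates persists for small $\epsilon$, and (13) follows.

*Step 2: response to the field.* Fix a label $j$. Put $e_0=\chi_j(x_0)$ and $e_t=\chi_{j+t}(x_t)-\chi_{j+t-1}(x_{t-1})$ for $t\ge1$. Then $\sum_te_t=\mathbf 1_{B_j}$ and $0\le e_t\le\omega(x_{t-1})$. For $k<t$ and every field sequence,

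$$\Big|\frac{\partial}{\partial m_k}\int_0^1x_t^2\,dx_0\Big|\le C\epsilon\Lambda^{t-k},\qquad\Big|\frac{\partial}{\partial m_k}\int_0^1e_t\,dx_0\Big|\le C\epsilon\vartheta^t. \tag{14}$$

To see this, note that a change of $m_k$ translates $x_{k+1}$, so $\partial/\partial m_k=-a\epsilon\,\partial/\partial x_{k+1}$. Split the first integral with weights $1-\omega(x_k)$ and $\omega(x_k)$. In the first part $x_k$ lies in a band and (13) applies. The second part is $-a\epsilon\int\rho_{k+1}\,\partial_y(x_t^2)\,dy$, with $y=x_{k+1}$. Integration by parts and (6) bound it by $C\epsilon\vartheta^k$.

For the second integral, let $k\le t-2$. The derivative of $e_t$ vanishes unless $\omega(x_k)=1$. Integration by parts gives $a\epsilon\int\rho_{k+1}'e_t\,dy$, which is at most $C\epsilon\vartheta^k\vartheta^{t-k}$ in modulus by (5) and (6). For $k=t-1$ the derivative is $-a\epsilon\chi_{j+t}'(x_t)$. It vanishes when $x_t\in V$, so it is supported on a set of length at most $C\vartheta^t$.

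*Step 3: sampling noise.* Let $\nu_N(u)=N^{-1/2}\sum_i[u(x_i(0))-\int_0^1u]$. We use the following maximal inequality [17, Prop. 2.1]. Suppose a class of functions is bounded by $1$ and has second moments at most $\varsigma^2\le1$. Suppose also that it is covered by $(A/\eta)^v$ uniform balls of radius $\eta$ for every $\eta<1$, with $A\ge5$ and $v\ge1$. Then

$$\mathbb E\sup_u|\nu_N(u)|\le C\Big[\varsigma\sqrt{v\ln(A/\varsigma)}+N^{-1/2}v\ln(A/\varsigma)\Big].$$

The functions $x_t^2$, $e_t$ and $\omega(x_t)$ depend on $t$ field values, with Lipschitz constant at most $C4^t$. Taking $v=t$ and $A=C4^t$, and using (5), we get

$$\begin{aligned}\mathbb E\sup_{\mathbf m}|\nu_N(x_t^2)|&\le C(1+t)^2,\\ \mathbb E\sup_{\mathbf m}\big(|\nu_N(e_t)|+|\nu_N(\omega(x_t))|\big)&\le C\big(t\vartheta^{t/2}+t^2N^{-1/2}\big)\qquad(t\ge1).\end{aligned}\tag{15}$$

*Step 4: error in the field.* Let $\mathbf m^N$ be the field of the sample and $\mathbf m$ that of the uniform distribution. Put $\Delta_t=\sqrt N|m_t^N-m_t|$. By (14),

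$$\Delta_t\le\sup|\nu_N(x_t^2)|+C\epsilon\sum_{k<t}\Lambda^{t-k}\Delta_k.$$

Fix $\Lambda_1\in(\Lambda,1/\vartheta)$ and take $\epsilon$ so small that $C\epsilon\sum_{i\ge1}(\Lambda/\Lambda_1)^i\le1/2$. Induction and (15) give

$$\Delta_t\le2\Lambda_1^t\sum_k\Lambda_1^{-k}\sup|\nu_N(x_k^2)|,\qquad\mathbb E\Delta_t\le C\Lambda_1^t. \tag{16}$$

For fixed $t$, Taylor expansion gives $\sqrt N(m_t^N-m_t)=\nu_N(\psi_t)+o(1)$ in probability, where

$$\psi_t=x_t^2+\sum_{k<t}\psi_k\,\frac{\partial}{\partial m_k}\int_0^1x_t^2\,dx_0$$

is evaluated at $\mathbf m$. The same induction shows that $|\psi_t|\le2\Lambda_1^t$.

*Step 5: error in the weights.* Take $T'=O(\ln N)$ with $\vartheta^{T'}\le1/N$. By (5), (10) and (15), truncating $\sum_te_t$ at $T'$ changes $p_j^N$ and $p_j$ by $o(N^{-1/2})$ in mean. The unlabelled fraction is equally small.

By (14)–(16), the terms with $T<t\le T'$ contribute to $\sqrt N(p_j^N-p_j)$ at most

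$$C\sum_{t>T}\big[t\vartheta^{t/2}+(\vartheta\Lambda_1)^t\big]+CT'^3N^{-1/2}$$

in mean. This vanishes when $N\to\infty$ and then $T\to\infty$. The finitely many terms with $t\le T$ are linearized as in Step 4. Consequently,

$$\sqrt N(p_j^N-p_j)=\nu_N(\mathbf 1_{B_j}+\phi_j)+o(1),\qquad\phi_j=\sum_{t\ge1}\sum_{k<t}\psi_k\,\frac{\partial}{\partial m_k}\int_0^1e_t\,dx_0,$$

in probability. The series converges uniformly, and $|\phi_j|\le C\epsilon$. The ordinary central limit theorem gives $\zeta$ and its covariance.

Each $I_j$ contains a neighbourhood of $f^j(0)$, so $p_j$ is bounded below independently of $\epsilon$. For small $\epsilon$, $\zeta$ is therefore nondegenerate on vectors of zero sum. Now (11) gives (12), and $D(1)>0$ gives positivity.

With two bands, $\|z\|_D=2|z_0|$. At $\epsilon=0$ we have $B_0\cap[0,1]=[0,x^*)$, and $p_0$ is continuous in $\epsilon$ by (5) and (10). Since $x^*>1/2$, only $\tau=0$ enters (12), and the last assertion follows. ∎

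Thus the width of the overlap distribution is of order exactly $N^{-1/2}$, even when the single map is chaotic on two bands.

### 3.3 Transition to complete synchronization

The situation changes at stronger coupling. Let $a$ be monotone and $\xi\le h$. After sorting, a fixed-field sample is the profile $\xi Q_N$, where $Q_N$ is the uniform empirical quantile function. Almost surely $Q_N(s)\to s$ uniformly, and $\sqrt N(Q_N(s)-s)$ converges in law, in the uniform norm, to a Brownian bridge [18]. We write $\xi s$ for the limiting profile.

Call an orbit *$\delta$-split* if, for all large $t$, a fraction at least $\delta$ of $G^tX$ lies above $c$ and a fraction at least $\delta$ lies below $c-\delta$. Say that an ensemble shows *coexistence* if there are $\kappa,\delta>0$ such that, for all large $N$,

$$\Pr(\text{sample}\in\mathcal S)\ge\kappa,\qquad\Pr(\text{sample is }\delta\text{-split})\ge\kappa.$$

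For $n=1$, two replicas in $\mathcal S$ have overlap $1$. Between a replica in $\mathcal S$ and a split one, the mean product of signs is at most $1-2\delta$ at every second step. Coexistence therefore gives, for all large $N$,

$$\Pr(q=1)\ge\kappa^2,\qquad\Pr(q\le1-\delta)\ge2\kappa^2, \tag{17}$$

so replica symmetry is broken. For $n>1$ the splitting takes place inside a band, where (3) cannot detect it. In that case (17) holds for the overlap built from the signs of $|x_i(nt)|-c$.

**Lemma 3.** *Assume (8). The ensemble of width $\xi$ shows coexistence if:*

*(i) $\xi s\notin\mathcal S$, but $\xi's\in\mathcal S$ for all $\xi'<\xi$;*

*(ii) there are $u<c$ and $\theta>0$ such that, for every $X$ close to $\xi s$ and all large $t$, $G^tX\le u$ on a set of measure at least $\theta$.*

*Proof.* With $B$ a Brownian bridge,

$$\sqrt N\big[b(Q_N^2-s^2)+\epsilon\langle Q_N^2-s^2\rangle\big]\Rightarrow2\big[b\,sB(s)+\epsilon\langle sB\rangle\big].$$

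The event that the limit has positive infimum is open and contains the path $B(s)=s(1-s)$. It has positive probability, because the bridge has full support among continuous paths vanishing at both ends. By symmetry, so does the event of a negative supremum. Hence both $\xi s\prec\xi Q_N$ and $\xi Q_N\prec\xi s$ have probabilities bounded below as $N\to\infty$.

In the second case, openness gives $\xi Q_N\prec\xi's$ for some $\xi'<\xi$, so the sample lies in $\mathcal S$. In the first case it does not lie in $\mathcal S$, and neither does any of its iterates. Apart from an event of vanishing probability, (ii) applies to it, and Lemma 2 shows that it is split. ∎

**Theorem 3.** *For every superstable value $a_0$ of Section 2.3 there is a nonempty open set of $(a,\epsilon)$, with $a$ just below $a_0$, on which the following holds. There are $\xi_c\in(0,h)$ and $\delta>0$ such that:*

- *for $\xi<\xi_c$, samples synchronize completely with probability tending to one;*
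- *for $\xi_c<\xi\le h$, samples are $\delta$-split with probability tending to one;*
- *for $\xi=\xi_c$, the fixed-field ensemble shows coexistence.*

*Proof.* Start at $a=a_0$. Condition (8) fails at $\epsilon=0$, where $\gamma=\varphi^2$ exceeds the identity on $(c,h)$. It holds near $\epsilon=1$, where $\gamma$ is close to $0$. Its failure is a closed condition, so there is a largest coupling $\epsilon_g\in(0,1)$ at which it fails.

At $\epsilon_g$, choose $v_0\in[c,h]$ with $\gamma(v_0)\ge v_0$. By (7), $\gamma(v)<\varphi^2(v)$ for $v>0$, so $c<v_0<h$. Let $A$ be the profile equal to $0$ except for one stray value $v_0$. Then $GA\ge A$.

The profile $A'=|F^n(A)|$ equals $h$ except for one stray value $u_0$, and $GA'\le A'$. We have $u_0>0$ because $A\prec h$. We also have $u_0<c$, since otherwise $A'\ge c$ and $GA\le c$.

Choose $\theta>0$ with $\theta h<u_0$ and $(1-\theta)h>v_0$. Let $Z^-$ equal $v_0$ on $[1-\theta,1]$ and $0$ elsewhere. Let $Z^+$ equal $u_0$ on $[0,\theta]$ and $h$ elsewhere. Comparing them with $A$ and $A'$ through (7) gives

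$$\inf(GZ^--Z^-)>0,\qquad\sup(GZ^+-Z^+)<0.$$

These inequalities persist at nearby monotone parameters, with $h=h(a)$. Take $\epsilon$ slightly above $\epsilon_g$, and then $a$ slightly below $a_0$. Condition (8) now holds as well, and we obtain an open set.

Profiles close to $hs$ lie above $Z^-$, hence remain above it, and are not in $\mathcal S$. Constant profiles below $c$ are in $\mathcal S$. So

$$\xi_c=\sup\{\xi\le h:\ \xi s\in\mathcal S\}$$

lies in $[c,h)$. Openness of $\mathcal S$ gives (i). For any $\xi\le h$, profiles close to $\xi s$ lie below $Z^+$ and remain below it, which gives (ii). Lemma 3 now applies at $\xi_c$.

For $\xi<\xi_c$ the claim follows from openness of $\mathcal S$. For $\xi>\xi_c$ we have $\xi_cs\prec\xi Q_N$ with probability tending to one, and Lemma 2 applies with $u=u_0$. ∎

Since $\delta$ does not depend on $\xi$, the transition is discontinuous. At the threshold, fluctuations of order $N^{-1/2}$ decide between two macroscopically different outcomes.

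### 3.4 The ensemble of full width

It remains to show that this can happen for $\xi=1$, the ensemble used in [4,5] and in most of [6].

**Theorem 4.** *There is $a_1<1$ such that, for every $a\in(a_1,1]$, the ensemble $\xi=1$ shows coexistence at some coupling $\epsilon_c(a)\in(0.055,\,0.25)$. In particular, the overlap (3) satisfies (17).*

*Proof.* Here $n=1$, $h=1$, $c=x^*$ and $G=F^2$. Write $X_t=F^t(X)$.

*Step 1: finite systems converge.* We use the standard energy for symmetric networks with parallel updating [19], which here reads

$$E(X,Y)=a\epsilon\langle X^2\rangle\langle Y^2\rangle+\big\langle abX^2Y^2+\tfrac23(X^3+Y^3)-X^2-Y^2\big\rangle.$$

By (2),

$$E(X_{t+1},X_{t+2})-E(X_t,X_{t+1})=-\tfrac13\big\langle(X_{t+2}-X_t)^2(X_{t+2}+2X_t)\big\rangle\le-\tfrac13\big\langle|X_{t+2}-X_t|^3\big\rangle.$$

For a profile with $M$ steps, the accumulation points of $G^tX$ therefore form a connected set of fixed points of $G$. The coupling matrix is invertible, so $\|F(X)\|$ grows quadratically on $\mathbb C^M$. The complex fixed points thus form a bounded algebraic set, which must be finite. Hence $G^tX$ converges.

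A nonconstant fixed step profile $Z$ takes values on both sides of $c$. Otherwise (7) would send it to $c_-$ or $c_+$. Its values are positive by (2).

*Step 2: the phase of synchronization.* We show that, for $a=1$, $0<\epsilon\le1/4$ and $X(s)=s$,

$$X_2(u)<X_3(1-u)\quad\text{for }0\le u\le1. \tag{18}$$

Put $k=1-\epsilon/3$. Then

$$X_1=k-bs^2,\qquad m_1=\tfrac49+\tfrac4{45}b^2>0.494,\qquad m_2=(1-m_1)^2+b^4\operatorname{Var}(2ks^2-bs^4).$$

The variance equals $\frac{16}{45}k^2-\frac{32}{105}kb+\frac{16}{225}b^2$. It is convex in $b$ and less than $0.13$ at $b=3/4$ and $b=1$. Hence

$$m_1-m_2\ge0.135+0.187b^2-0.138b^4>0.18,$$

where the last bound follows from concavity in $b^2$ and the two endpoint values.

Put $U=X_1(1-u)$ and $W=X_2(u)$. Then

$$X_3(1-u)-X_2(u)=\epsilon(m_1-m_2)-b(W^2-U^2),$$

$$W-U=b\big[(1-u)^2-X_1(u)^2\big]-\epsilon\big(m_1-\tfrac13\big).$$

Only the case $W>U$ needs attention. It requires $1-u-X_1(u)=\epsilon/3-u+bu^2$ to be positive. This convex function is negative at $u=2\epsilon/5$ and at $u=1$, so $u<2\epsilon/5$. It is also at most $\epsilon/3$. Using $b\epsilon\le3/16$ and $b\ge3/4$, we find

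$$W-U\le\tfrac23b\epsilon-0.16\epsilon\le0.51b\epsilon,\qquad W\le\epsilon(1-m_1)+2b\big(\tfrac\epsilon3+bu^2\big)\le1.5b\epsilon.$$

Since $b^3\epsilon\le27/256$,

$$b(W^2-U^2)\le2bW(W-U)\le1.53\,b^3\epsilon^2<0.17\epsilon.$$

This proves (18). It persists for $a$ near $1$ and profiles near $s$, uniformly on compact sets of couplings in $(0,1/4]$.

The map $G$ preserves order and commutes with the reflection $u\mapsto1-u$. So $X_{2t+1}(1-u)-X_{2t}(u)$ has positive infimum for every $t\ge1$. This excludes $X_{2t}\to c_+$, since then $X_{2t+1}\to c_-$. It also excludes $X_{2t}\to c$, since near $c$ the map $G$ multiplies that infimum by at least $\lambda^2-o(1)>1$.

Thus *a step profile close to $s$ either lies in $\mathcal S$ or converges to a nonconstant fixed point.*

*Step 3: the critical coupling.* At $a=1$,

$$\frac{\gamma(v)}v=2b^2v-b^3v^3,$$

whose maximum over $v>0$ is $(32b^3/27)^{1/2}$, attained at $v^2=2/3b$. Hence $\epsilon_g=1-(27/32)^{1/3}>0.055$. Choose $\epsilon_1$ slightly above $\epsilon_g$, and then $a$ close to $1$. By the proof of Theorem 3, $s\notin\mathcal S$ at $\epsilon_1$. Both (8) and Step 2 hold on $[\epsilon_1,1/4]$.

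At $\epsilon=1/4$ there is no nonconstant fixed point. Indeed, two distinct values $y,z$ of a fixed point, with images $y',z'$ under $F$, must satisfy

$$(ab)^2(y+z)(y'+z')=1.$$

This is the vanishing of the repulsion exponent of [6]. But $y'+z'<2-ab(y+z)^2/2$, so the left side is less than $(4ab/3)^{3/2}\le1$.

By Step 2, the profile $Y_M=\lceil Ms\rceil/M\ge s$ lies in $\mathcal S$ at $\epsilon=1/4$ when $M$ is large, and so does $s$. (At $s=0$ we give $Y_M$ the value of its first step.) Define

$$\epsilon_c=\inf\{\epsilon\in[\epsilon_1,1/4]:\ s\in\mathcal S\}.$$

By openness, $\epsilon_c<1/4$ and $s\notin\mathcal S$ at $\epsilon_c$. We now verify the hypotheses of Lemma 3 at this coupling.

*Step 4: hypothesis (ii).* We have $s\prec Y_M$, so $Y_M\notin\mathcal S$. For large $M$ it converges to a nonconstant fixed point, whose lowest value is below $c$. Every $X$ close to $s$ satisfies $X\prec Y_M$. This gives (ii) with $\theta=1/M$.

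*Step 5: hypothesis (i).* For a step profile $Y=(y_1,\dots,y_M)$, put $RY=(y_2,\dots,y_M,y_M)$. Suppose $Y$ is increasing, and let $Y'=F(Y)$, which is decreasing. From (2),

$$F(RY)\le RY',\qquad G(RY)\ge F(RY')=R(GY)+\frac{a\epsilon}M\big(y_1'^2-y_M'^2\big). \tag{19}$$

The last term is positive unless $Y$ is constant.

Suppose that $\xi s\notin\mathcal S$ for some $\xi<1$, which we may take close to $1$. For large $M$, the profile $Y=\xi Y_M$ is not in $\mathcal S$ and satisfies $RY\prec s$. By Step 2, $G^tY$ converges to a nonconstant fixed point $Z$. By (19),

$$G^ts\ge R(G^tY)\to RZ,\qquad\inf\big(G(RZ)-RZ\big)>0.$$

For small $\eta>0$, the profile $Z'=RZ-\eta$ is positive, has its top value above $c$, and satisfies

$$\inf(GZ'-Z')>0,\qquad\inf(G^ts-Z')>0\quad\text{for some }t.$$

Both inequalities persist at all nearby couplings. At those couplings the orbit of $s$ stays above $Z'$ from time $t$ on, so $s\notin\mathcal S$. This contradicts the definition of $\epsilon_c$. Hence (i) holds, and Lemma 3 completes the proof. ∎

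For $3/4<a\le1$ such failures are exceptional at every coupling. Let $\underline Z(\xi)$ be the supremum of the limits of increasing step profiles $Y\prec\xi s$. Let $\overline Z(\xi)$ be the infimum of the limits of those with $\xi s\prec Y$. For $\xi<\xi'<1$, order preservation gives

$$\underline Z(\xi)\le\overline Z(\xi)\le\underline Z(\xi').$$

Taking means, $\underline Z(\xi)=\overline Z(\xi)$ almost everywhere for all but countably many $\xi$. A large sample lies between any two fixed profiles $Y\prec\xi s\prec Y'$. For all but countably many widths, its sorted final state therefore converges in $L^1$ to a deterministic profile.

## 4 Random-field ensemble

### 4.1 Replica-symmetry breaking

We return to banded $a$ and $\epsilon<\epsilon_0$. Let $p[\xi]$ be the weights generated by the uniform distribution on $[0,\xi]$.

**Theorem 5.** *In the random-field ensemble, the overlaps of finitely many replicas converge jointly in law to*

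$$q^{\alpha\beta}=1-d\big(p[\xi_\alpha],p[\xi_\beta]\big),$$

*with independent uniform $\xi_\alpha$. The limiting overlap distribution has an atom at $1$, and its support is an interval $[q_0,1]$ with $q_0<1$. With positive probability, three replicas violate the ultrametric inequality $q^{\alpha\gamma}\ge\min(q^{\alpha\beta},q^{\beta\gamma})$.*

*Proof.* The convergence follows from Theorem 1 by conditioning on the widths. The proof of that theorem also shows that $p[\xi]$ is continuous on $(0,1]$. For small $\xi$ we have $[0,\xi]\subset I_0$, so $p[\xi]$ is the unit mass $\delta_0$. This gives the atom.

For $\xi=1$, both $p_0$ and $p_1$ are positive. The triangle inequality for $D$ gives

$$d(p[1],\delta_0)=\min_\tau\sum_jp_jD(j-\tau)\ge\min(p_0,p_1)\,D(1)>0.$$

The limiting overlap is thus a nonconstant continuous function on the connected set $(0,1]^2$. Its law is supported on a nondegenerate interval.

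Suppose the ultrametric inequality held for all triples of widths. For $0<\varrho<d(p[1],\delta_0)$, the set $\{\xi:d(p[\xi],\delta_0)<\varrho\}$ would then be open and closed, and neither empty nor all of $(0,1]$. This is impossible. So the inequality fails for some triple, and by continuity for an open set of triples. ∎

### 4.2 Ultrametricity

With two bands the geometry is explicit. Put $r=|2p_0-1|$. Then the limiting overlap is

$$q^{\alpha\beta}=1-|r_\alpha-r_\beta|,\qquad r[\xi]\to\min\{1,\,2x^*/\xi-1\}\quad\text{as }\epsilon\to0.$$

The replicas lie on a line. For any three of them, the difference $\Delta q$ between the two smaller overlaps satisfies

$$\Delta q=1-\max\{q^{\alpha\beta},q^{\beta\gamma},q^{\alpha\gamma}\}.$$

In [6], a maximum of the distribution of $\Delta q$ at zero was read as a possible sign of weak hierarchical organization. In the regime considered here, small $\Delta q$ means only that two of the three replicas nearly coincide.

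### 4.3 The role of the initial field

The recovery of replica symmetry was attributed in [6] to the vanishing fluctuations of the initial field $m_0$. Theorem 1 shows that this is not the criterion, even away from any threshold.

Let $\mu_1$ be uniform on $[0,1]$. Let $\mu_2$ be uniform on a short interval, chosen so that its second moment is also $1/3$. Suppose the $f$-orbit of $1/\sqrt3$ enters $V$, as it does for $a=1.3$. For a short enough interval and small $\epsilon$, all of $\mu_2$ receives one label.

For each replica, draw $\theta$ uniformly from $(0,1)$, and then draw the elements independently from $(1-\theta)\mu_1+\theta\mu_2$. Every replica has $m_0=1/3+O(N^{-1/2})$, as in the standard fixed-field ensemble. However, the weights run along a continuous curve from $p[1]$ to a unit mass. The proof of Theorem 5 again gives an interval of overlaps and a failure of ultrametricity.

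## 5 Discussion and conclusions

At weak coupling and banded $a$, the overlap is a function of the band weights, and these depend continuously on the initial distribution. Replica symmetry is broken precisely when the ensemble leaves the weights random, up to the identifications made by $d$. This accounts for the contrast found in [6], and Theorem 2 gives the $N^{-1/2}$ corrections their limit law. The breaking in this regime is inherited from the preparation of the replicas.

The breaking in Theorems 3 and 4 is produced by the dynamics. All replicas have the same limiting initial distribution, yet their final states differ macroscopically with nonvanishing probability. The conclusion of [6] for fixed-field ensembles therefore has exceptions in every periodic window. The exceptions found here are thresholds, reached by tuning one parameter.

Several questions remain open. We have bounded the probabilities of the two outcomes at a threshold but have not determined their limits. The weak-coupling bound $\epsilon_0$ is not explicit, so we do not claim that the particular couplings simulated in [6] lie within it. One-band chaos and the turbulent phase are not covered, and we do not know whether the standard ensemble breaks replica symmetry on an open set of parameters there.
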